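\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Existence of Nonlinear Spectral Decompositions:\\ Eigenbases for the Total Variation and Incompleteness for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
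\maketitle

\begin{abstract}
We study whether the eigenvectors of a nonlinear eigenvalue problem suffice to represent arbitrary data, a question left open by Bungert, Burger, Chambolle and Novaga. For the total variation we prove a spectral theorem in its classical form. In every dimension $d\geq2$, on every domain, for every anisotropy, and under Dirichlet or Neumann conditions, there is an orthonormal basis of eigenfunctions. Its non-constant elements are normalized signed sums of indicator functions of finitely many congruent balls.

For general functionals the answer is negative, and it is negative for the one-dimensional $p$-Laplacian, too. We prove that the completeness theorem of Sturm--Liouville theory holds only for $p=2$. For every other $p\in(1,\infty)$ there is a regular Sturm--Liouville problem whose eigenfunctions are incomplete in the energy space, and a weighted path graph with potential whose eigenvectors are linearly dependent. The reason is that the transfer maps of the equation generate an infinite-dimensional group as soon as $p\neq2$.
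\end{abstract}

\section{Introduction}

Linear spectral methods rest on one fact: a self-adjoint operator with compact resolvent has an orthonormal basis of eigenvectors, so every datum is a superposition of modes. In imaging and data analysis, quadratic energies have largely been replaced by the total variation or by $p$-Dirichlet energies, and spectral methods have been developed for these as well (cf. \cite{gilboa,BGMEC,GMB,BB22}). The role of the modes is then played by the solutions of
$$\lambda u\in\partial J(u),$$
where $J$ is an absolutely one-homogeneous convex functional on a Hilbert space, or by the solutions of
$$-\Delta_pu=\lambda|u|^{p-2}u$$
and of its versions with coefficients or on graphs. For the analogy with the linear case to hold, there have to be enough such solutions to represent the data.

Bungert, Burger, Chambolle and Novaga \cite{BBCN} approached this through the gradient flow of $J$, which writes a datum as a time integral of subgradients. They characterized when these subgradients are eigenvectors, and verified their condition for several functionals, including the one-dimensional total variation. They left open whether eigenvectors generate the space in general \cite[Remark~3.5]{BBCN}. The total variation of images, which motivates the theory, is not among their examples. In one dimension, Benning and Burger \cite{BB13} had shown that the Haar basis consists of eigenfunctions of the total variation with a boundary term. This does not carry over to the isotropic total variation in the plane, because the flow rounds corners. Many planar eigenfunctions were found by Bellettini, Caselles and Novaga \cite{BCN02,BCN05}, but to our knowledge no basis of eigenfunctions was known in any dimension $d\geq2$.

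Our first main result, Theorem~\ref{thm:tv}, provides such a basis, and it is even orthonormal. It exists on every connected open subset of $\R^d$, $d\geq2$, for every anisotropy, and for both standard boundary conditions. Thus every image is an orthogonal sum of exact eigenfunctions of the total variation, with coefficients that depend linearly on the image and satisfy Parseval's identity. The difficulty is that linear combinations of eigenfunctions are not eigenfunctions, so one cannot orthogonalize. Instead we find a class of subspaces which survives the removal of eigenfunctions. The basis is not generated by the gradient flow.

In the opposite direction, a short construction shows that the eigenvectors of a norm on $\R^n$ may span only a plane (Proposition~\ref{prop:norm}). This answers the general question, but by an artificial example. The natural test case is the one-dimensional $p$-Laplacian, for which Sturm's theory holds in full: the eigenvalues are simple, and the eigenfunctions are labelled by their number of zeros (cf. \cite{elbert,BD,DR}, and \cite{TH} for path graphs). Completeness has mostly been studied for constant coefficients. There the Dirichlet eigenfunctions form a Riesz basis for all $p\geq12/11$, by work of Binding, Boulton, \v{C}epi\v{c}ka, Dr\'abek and Girg \cite{BBCDG} that was completed in \cite{BE,BL}. Smaller thresholds were computed in \cite{BL,BM}, and potentials are discussed in \cite{wang}. Some other features of the linear theory are known to fail for periodic problems \cite{BR} and in the plane \cite{bobkov}, where Sturm's theory is not available in this form.

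Our second main result, Theorem~\ref{thm:sl}, shows that nonlinear Sturm--Liouville theory has no completeness theorem for any $p\neq2$, however close $p$ is to $2$. The counterexamples are regular Neumann problems with piecewise constant coefficients. They are derived from finite path graphs whose eigenvectors are linearly dependent (Theorem~\ref{thm:graph}). For $p=2$ the transfer maps of the equation are linear, which ties the sizes of different solutions together. For $p\neq2$ we show, by an argument from control theory, that they can rescale any finite number of solutions independently.

Section~\ref{sec:setting} fixes the notation and treats general norms. In Section~\ref{sec:tv} we construct the eigenbases of the total variation. Section~\ref{sec:graph} deals with the $p$-Laplacian on path graphs, and in Section~\ref{sec:sl} we pass from graphs to differential equations. The last two sections do not depend on Section~\ref{sec:tv}.

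\section{Homogeneous functionals and completeness of eigenvectors}\label{sec:setting}

We recall the two eigenvalue problems and the standard facts about them that are used later.

\subsection{Notation}

Let $\mathcal H$ be a real Hilbert space, and let $J:\mathcal H\to[0,\infty]$ be convex, lower semicontinuous and absolutely one-homogeneous. Its null-space is $\calN(J)=\{J=0\}$, and $\bar f$ is the orthogonal projection of $f$ onto $\calN(J)$. With
$$K:=\{\zeta\in\mathcal H:\langle\zeta,v\rangle\leq J(v)\text{ for all }v\in\mathcal H\}$$
the subdifferential is $\partial J(u)=\{\zeta\in K:\langle\zeta,u\rangle=J(u)\}$. A vector $u\neq0$ is an \emph{eigenvector} with eigenvalue $\lambda$ if $\lambda u\in\partial J(u)$. We write $\one_A$ for the function which is $1$ on $A$ and $0$ elsewhere.

A family of vectors is \emph{complete} in a Banach space if its linear span is dense. Completeness of the eigenvectors is necessary for any decomposition of arbitrary data into a sum or an integral of eigenvectors, whatever method is used to compute it.

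\subsection{A norm with few eigenvectors}

The following example uses Kuiper's observation \cite{kuiper} that the double normals of a convex body can be prescribed by a function on projective space.

\begin{prop}\label{prop:norm}
For every $n\geq3$ there are norms on Euclidean $\R^n$, smooth away from the origin and arbitrarily close to the Euclidean norm, whose eigenvectors span a plane.
\end{prop}
\begin{proof}
The function $[u]\mapsto\sum_jju_j^2/|u|^2$ has exactly $n$ critical points on $\R P^{n-1}$. This manifold is connected and has dimension at least two, so a diffeomorphism moves these points onto a projective line. Let $h$ be the transported function and $J(u):=|u|(1+\delta h([u]))$. For small $\delta>0$ the Hessian of $J^2$ is positive definite away from the origin, hence $J$ is a norm. Its unit eigenvectors are the critical points of $J$ on the sphere, that is, those of $h$.
\end{proof}

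\subsection{The one-dimensional $p$-Laplacian}\label{sec:half}

Let $1<p<\infty$, $p'=p/(p-1)$, $\varphi(s)=|s|^{p-2}s$ and $\psi=\varphi^{-1}$. For step functions $a>0$ and $Q$ on $(0,L)$ we consider
\begin{equation}\label{eq:SL}\tag{SL}
-(a\varphi(u'))'+Q\varphi(u)=\lambda a\varphi(u),\qquad u'(0)=u'(L)=0.
\end{equation}
In terms of the flux $F=a\varphi(u')$, the equation is the system
\begin{equation}\label{eq:system}
u'=\psi(F/a),\qquad F'=(Q-\lambda a)\varphi(u).
\end{equation}
It is invariant under the scaling $s\circ(u,F):=(su,\varphi(s)F)$, $s\neq0$. Every state $(u,F)\neq0$ can be written as $s\circ(\sin\theta,\cos\theta)$ with $s>0$. We call $\theta$ its \emph{angle} and follow it continuously along curves. Multiplying $F$ by a positive constant does not change the position of the angle relative to the multiples of $\pi/2$. The following facts are standard (cf. \cite{elbert,BD,DR}; a change of the variable $x$ makes the leading coefficient equal to one).

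\begin{enumerate}
\item Initial value problems for \eqref{eq:system} have unique global solutions.
\item Start at $(1,0)$ with angle $\pi/2$. The angle at $x=L$ is a continuous, strictly increasing function of $\lambda$ with range $(0,\infty)$. The eigenvalues of \eqref{eq:SL} are the numbers $\lambda_N$, $N\geq0$, at which it equals $\pi/2+N\pi$. Each has exactly one eigenfunction with $u(0)=1$, and both depend continuously on the values of $Q$.
\item Let $a=1$ and $Q=0$. Let $\kappa$ be the first Dirichlet eigenvalue on $(0,1)$ and $S$ its positive eigenfunction with maximum $1$. Then $S$ is concave on $(0,1)$ and symmetric about $1/2$, and we extend it by $S(x+1)=-S(x)$. For $\lambda=\kappa\omega^p$, $\omega>0$, the solutions of the differential equation are the functions $A\,S(\omega x+\theta)$. The map $(A,\theta)\mapsto A\,(S(\theta),S'(\theta))$ is a homeomorphism from $(0,\infty)\times\R/2\Z$ onto $\R^2\setminus\{0\}$.
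\end{enumerate}

We also use continuous dependence in the following form. If continuous vector fields converge locally uniformly to a field with unique global solutions, then their solutions converge, locally uniformly in time and in the initial value. The same holds for Euler polygons as the step size tends to zero.

\section{Orthonormal eigenbases for the total variation}\label{sec:tv}

Let $d\geq2$, let $\Omega\subset\R^d$ be open and connected, and let $\mathcal H=L^2(\Omega)$. Fix a norm $\gamma$ on $\R^d$ with open unit ball $W$. In this section \emph{ball} means a set $B_r(x)=x+rW$. The total variation is
\begin{equation}\label{eq:tv}
J(u):=\sup\left\{\int_\Omega u\dv z\dd x:z\in C_c^1(U,\R^d),\ \gamma(z)\leq1\right\},
\end{equation}
where $U=\Omega$ in the \emph{Neumann case} and $U=\R^d$ in the \emph{Dirichlet case}. The Euclidean norm gives the isotropic total variation.

For an open set $A$ we let $L^2_0(A)$ be the space of functions in $L^2(A)$ with zero integral if $|A|<\infty$, and all of $L^2(A)$ if $|A|=\infty$. Then $\calN(J)^\perp=L^2_0(\Omega)$ in the Neumann case and $\calN(J)^\perp=L^2(\Omega)$ in the Dirichlet case.

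\subsection{Eigenfunctions supported on small balls}

That well separated sets can be combined into an eigenfunction is known from \cite{BCN02,BCN05} in the plane. We need the following version.

\begin{lemma}\label{lem:balls}
Let $x_1,\dots,x_m\in\Omega$ be distinct and $\sigma_1,\dots,\sigma_m\in\{\pm1\}$. In the Neumann case assume $\sum_i\sigma_i=0$. Then for all sufficiently small $r>0$ the function
$$e=\frac dr\sum_{i=1}^m\sigma_i\one_{B_r(x_i)}$$
satisfies $e\in\partial J(e)$.
\end{lemma}
\begin{proof}
The field $Z_*(x)=x/\gamma(x)^d$ is locally Lipschitz away from $0$ and satisfies $\dv Z_*=d|W|\delta_0$. Fix $\rho>0$ such that the balls $B_{2\rho}(x_i)$ have disjoint closures in $\Omega$. Let $\eta_i\in C_c^\infty(B_{2\rho}(x_i))$ be equal to $1$ near $\overline{B_\rho(x_i)}$. Let $\eta_\infty$ be smooth, equal to $1$ near infinity, and equal to $0$ near the origin and on all $B_{2\rho}(x_i)$. Put
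$$Z_0=\sum_i\sigma_i\eta_iZ_*(\cdot-x_i)+\Big(\sum_i\sigma_i\Big)\eta_\infty Z_*.$$
Away from the points $x_i$, the divergence of $Z_0$ is a bounded function $g$ with zero integral. Its support is a compact subset of $U\setminus\bigcup_i\overline{B_\rho(x_i)}$, which is connected because $d\geq2$. Choose a bounded Lipschitz domain $O$ which contains the support of $g$ and is compactly contained in this set. By Bogovskii's theorem \cite[Theorem~III.3.1]{galdi}, for $q>d$ there is $Y\in W_0^{1,q}(O,\R^d)$ with $\dv Y=g$. Extended by zero, $Y$ is continuous and bounded.

For $r<\rho$ define
$$z(x)=\begin{cases}\sigma_i(x-x_i)/r,&x\in B_r(x_i),\\ r^{d-1}(Z_0-Y)(x),&\text{else}.\end{cases}$$
This field is continuous and $\dv z=e$. On the balls $B_\rho(x_i)$ we have $\gamma(z)\leq1$ by inspection. Outside them $Z_0-Y$ is bounded, so $\gamma(z)\leq1$ everywhere when $r$ is small.

In the Neumann case $z$ has compact support in $\Omega$. In the Dirichlet case $z=O(|x|^{1-d})$, so a cut-off at radius $R$ changes $\dv z$ by $O(R^{-d/2})$ in $L^2$. In both cases mollification gives $e\in K$. Finally, $J(\one_{B_r(x_i)})=d|W|r^{d-1}$, and hence $J(e)=md^2|W|r^{d-2}=\norm{e}^2$.
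\end{proof}

\subsection{Splitting into blocks}

The eigenfunctions of Lemma~\ref{lem:balls} lie in subspaces of the following kind.

\begin{definition}[Blocks]
Let $A\subset\R^d$ be open. Let $A'$ be a nonempty open set, let $y_1,\dots,y_m$ be vectors such that the sets $A'+y_i$ are disjoint subsets of $A$, and let $\sigma_i\in\{\pm1\}$. The range of the isometry
\begin{equation}\label{eq:block}
\Lambda:L^2(A')\to L^2(A),\qquad\Lambda g=\frac1{\sqrt m}\sum_{i=1}^m\sigma_i\,g(\cdot-y_i),
\end{equation}
is called a \emph{block} in $A$ with base $A'$. It is \emph{balanced} if $\sum_i\sigma_i=0$.
\end{definition}

The function $g$ in \eqref{eq:block} is subject to no constraint. The point of the next lemma is that a mean value constraint can be absorbed entirely into the signs.

\begin{lemma}\label{lem:blocks}
For every nonempty open set $A\subset\R^d$ the space $L^2_0(A)$ is a countable orthogonal sum of balanced blocks in $A$.
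\end{lemma}
\begin{proof}
First let $A$ be a cube, without loss of generality $(0,1)^d$. Let $Y_j\subset L^2(A)$ consist of the restrictions of $2^{-j}\Z^d$-periodic functions. These spaces decrease from $Y_0=L^2(A)$, and their intersection consists of the constants, as one sees from Fourier series. Hence $L^2_0(A)=\bigoplus_{j\geq0}(Y_j\ominus Y_{j+1})$. Moreover, $Y_j$ is the orthogonal sum over $\eta\in\{0,1\}^d$ of the blocks
$$\Big\{\sum_{k\in\{0,\dots,2^{j+1}-1\}^d}(-1)^{\eta\cdot k}g(\cdot-2^{-j-1}k):g\in L^2\big((0,2^{-j-1})^d\big)\Big\}.$$
The block with $\eta=0$ is $Y_{j+1}$, and the others are balanced. This proves the claim for cubes.

Next let $A=(0,\infty)\times(0,1)^{d-1}$. The discrete Haar sequences, which equal $1$ on the left half and $-1$ on the right half of a dyadic interval of integers and vanish elsewhere, form an orthogonal basis of $\ell^2(\N_0)$. Each defines a balanced block with base $(0,1)^d$, and $L^2(A)$ is the sum of these blocks.

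For general $A$, let $R$ be a set of one of these two types with $|R|=|A|$. We construct a map $\tau:R\to A$ which is bijective up to null sets and is a translation on each of countably many open cubes. Write each of $R$ and $A$, up to a null set, as a disjoint union of infinitely many dyadic cubes. Go through the two lists alternately. At every stage the matched parts of $R$ and $A$ are finite unions of dyadic cubes and have equal measure. The unmatched part of the current cube is a finite union of dyadic cubes, of measure strictly smaller than the unmatched part of the other set. After subdivision it can therefore be matched with finitely many congruent dyadic cubes there. This defines $\tau$.

The map $g\mapsto g\circ\tau^{-1}$ is unitary from $L_0^2(R)$ onto $L^2_0(A)$. Consider a block \eqref{eq:block} in $R$. Up to a null set, its base is a countable disjoint union of open sets on which all the vectors $\tau(x+y_i)-x$ are constant. Its image is therefore a countable orthogonal sum of blocks in $A$ with the same signs.
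\end{proof}

\subsection{The spectral theorem}

We now remove eigenfunctions from a block, split the remainder into blocks, and repeat. The recursion is reminiscent of wavelet packets \cite{CW}.

\begin{thm}[Spectral theorem for the total variation]\label{thm:tv}
Let $J$ be given by \eqref{eq:tv}, in the Neumann or in the Dirichlet case. Then $\calN(J)^\perp$ has an orthonormal basis $(e_k)_{k\in\N}$ with $\lambda_ke_k\in\partial J(e_k)$. Each $e_k$ is supported on finitely many disjoint balls of the same radius, and on each of them it equals $c_k$ or $-c_k$ for a constant $c_k>0$. If there are $m_k$ balls of radius $r_k$, then
$$\lambda_k=d\,(m_k|W|)^{1/2}\,r_k^{d/2-1}.$$
\end{thm}
\begin{proof}
In the Dirichlet case we call all blocks in $\Omega$ admissible, and in the Neumann case only the balanced ones. Let $(f_j)$ be dense in $\calN(J)^\perp$. We construct orthonormal systems $\emptyset=\calE_0\subset\calE_1\subset\dots$ of eigenfunctions of the stated form such that
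\begin{enumerate}
\item the orthogonal complement of $\calE_k$ in $\calN(J)^\perp$ is a countable orthogonal sum of admissible blocks,
\item $f_1,\dots,f_k$ have distance at most $1/k$ from the span of $\calE_k$.
\end{enumerate}
By the second property, the union of the $\calE_k$ is the desired basis. For $k=0$ the first property follows from Lemma~\ref{lem:blocks} in the Neumann case. In the Dirichlet case $L^2(\Omega)$ is itself a block.

Suppose that $\calE_{k-1}$ is given, and number the blocks of its complement by $n=1,2,\dots$. Let the $n$-th block have base $A'$ and isometry $\Lambda$. Choose $\delta>0$ with the following property: for every partition of $A'$, up to a null set, into balls of radius at most $\delta$, replacing $\Lambda^*f_j$ by its averages on the balls changes it by at most $2^{-n}/k$ in $L^2(A')$, for all $j\leq k$. This is possible because averaging is a contraction and $C_c(A')$ is dense.

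Let $x\in A'$. By Lemma~\ref{lem:balls}, applied to the points $x+y_i$, the function $\Lambda\one_{B_r(x)}$ is an eigenfunction for all small $r$. Vitali's covering theorem thus gives disjoint balls $B^1,B^2,\ldots\subset A'$ of radius at most $\delta$ which cover almost all of $A'$ and for which every $\Lambda\one_{B^l}$ is an eigenfunction. The block splits orthogonally as
$$\Lambda L^2(A')=\bigoplus_l\R\,\Lambda\one_{B^l}\ \oplus\ \bigoplus_l\Lambda L^2_0(B^l).$$
By Lemma~\ref{lem:blocks} each $L^2_0(B^l)$ is a countable orthogonal sum of balanced blocks in $B^l$. If such a block has vectors $y'_j$ and signs $\sigma'_j$, its image under $\Lambda$ is the block in $\Omega$ with vectors $y_i+y_j'$ and signs $\sigma_i\sigma_j'$, which is balanced.

We obtain $\calE_k$ by adding the normalized functions $\Lambda\one_{B^l}$ of all blocks to $\calE_{k-1}$. The first property has just been checked, and the second follows from the choice of $\delta$. The eigenvalue $\lambda_k$ is the norm of the function $e$ in Lemma~\ref{lem:balls}.
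\end{proof}

\begin{cor}
Every $f\in L^2(\Omega)$ satisfies
$$f=\bar f+\sum_k\langle f,e_k\rangle e_k,\qquad\norm{f-\bar f}^2=\sum_k\langle f,e_k\rangle^2.$$
In particular, $f-\bar f$ is an improper integral $\int_0^\infty\zeta(t)\dd t$ with $\zeta(t)\in\partial J(\zeta(t))$ for all $t$.
\end{cor}
\begin{proof}
For the last claim let $\zeta=\operatorname{sgn}(\langle f,e_k\rangle)\lambda_ke_k$ on consecutive intervals of length $|\langle f,e_k\rangle|/\lambda_k$, and $\zeta=0$ after them.
\end{proof}

\begin{rem}
For the isotropic total variation in the plane the eigenvalues are $2\sqrt{\pi m_k}$. Multiplying the isotropic $e_k$ by the unit vectors of $\R^M$ gives an orthonormal eigenbasis for the total variation of $\R^M$-valued functions with the Frobenius norm. Under the gradient flow each $e_k$ evolves as $(1-\lambda_kt)_+e_k$, but we do not claim that the flow acts on the series term by term.
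\end{rem}

\section{The $p$-Laplacian on path graphs}\label{sec:graph}

We turn to $1<p<\infty$ and start with the discrete problem. It is convenient to allow vertices without mass at first.

\subsection{Chains and transfer maps}

A \emph{chain} consists of vertices $1,\dots,n$, resistances $r_1,\dots,r_{n-1}>0$, a potential $V\in\R^n$, and masses $m_i\geq0$ with $m_1,m_n>0$. Vertices with $m_i>0$ are called \emph{massive}. The eigenvectors of the chain are the critical points of
$$\frac{\sum_ir_i^{1-p}|u_{i+1}-u_i|^p+\sum_iV_i|u_i|^p}{\sum_im_i|u_i|^p},$$
that is, the nonzero solutions of
\begin{equation}\label{eq:chain}
F_i=F_{i-1}+(V_i-\mu m_i)\varphi(u_i),\qquad u_{i+1}=u_i+r_i\psi(F_i)
\end{equation}
with $F_0=F_n=0$. They satisfy $u_1\neq0$, and we normalize them by $u_1=1$. The recursion alternates between the \emph{transfer maps}
$$P_c(u,F)=(u,F+c\varphi(u)),\qquad E_r(u,F)=(u+r\psi(F),F),$$
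which we define for all real $c$ and $r$.

These maps are homeomorphisms of $\R^2$ which commute with the scaling. Hence they act on angles as increasing homeomorphisms of $\R$ which commute with $\theta\mapsto\theta+\pi$. We fix this action by continuity, starting from the identity at $c=0$ and $r=0$. The map $P_c$ fixes $\pi\Z$ and adds $c$ to $F/\varphi(u)$. So for $\theta\in(j\pi,(j+1)\pi)$ the angle $P_c(\theta)$ decreases strictly from $(j+1)\pi$ to $j\pi$ as $c$ runs through $\R$.

Let $\Theta(\mu)$ be the angle of $(u_n,F_n)$ obtained from $(u_1,F_0)=(1,0)$ with angle $\pi/2$. It is continuous in all parameters and strictly increasing in $\mu$. The eigenvalues are the solutions of $\Theta(\mu)\in\pi/2+\pi\Z$.

A pair of vertices $i<j$ is \emph{nonresonant} if the solution of \eqref{eq:chain} with $\mu=0$ and $(u_i,F_i)=(0,1)$ has $u_j\neq0$. This involves the potential only at the vertices strictly between $i$ and $j$. It is automatic if $j=i+1$ or if $V=0$.

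\begin{lemma}\label{lem:count}
Suppose that there are $k$ massive vertices and that all pairs of consecutive massive vertices are nonresonant. Then the chain has exactly $k$ eigenvalues, and they depend continuously on $V$. If $k=n$, they are given by $\Theta(\mu_j)=\pi/2+j\pi$, $0\leq j<n$.
\end{lemma}
\begin{proof}
Consider the two limits of the angle as $\mu\to\pm\infty$. After the first vertex they are $\pi$ and $0$. Suppose that after the $j$-th massive vertex they lie in $\pi\Z$ and differ by $j\pi$. Just before the next massive vertex they still differ by $j\pi$, and by nonresonance they are not in $\pi\Z$. After that vertex they therefore lie in $\pi\Z$ and differ by $(j+1)\pi$. Thus the range of $\Theta$ is an open interval of length $k\pi$ with endpoints in $\pi\Z$. If $k=n$, the lower limit is $0$ after every vertex. Continuity follows from the strict monotonicity of $\Theta$.
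\end{proof}

In the situation of Lemma~\ref{lem:count} we restrict the $k$ eigenvectors to the massive vertices, order them by their eigenvalues, and denote the determinant of the resulting $k\times k$ matrix by $D(V)$. Our goal is to make $D$ change its sign.

\subsection{Controllability of the amplitudes}

Let $\calG$ be the group generated by all $P_c$ and $E_r$. For $p=2$ it is $SL_2(\R)$. The next lemma is the only place where $p\neq2$ is used. It applies the standard method for steering finitely many points at once (cf. \cite{AS20}).

\begin{lemma}\label{lem:control}
Let $p\neq2$, let $y_1,\dots,y_k\in\R$ be distinct, and let $s_1,\dots,s_k>0$. Then there is $G\in\calG$ with $G(1,y_j)=s_j\circ(1,y_j)$ for all $j$.
\end{lemma}
\begin{proof}
After conjugation with some $P_c$ we may assume $0<y_1<\dots<y_k$. On the quadrant $u,F>0$ we use the coordinates $y=F/\varphi(u)$ and $\ell=\log u$. For smooth $g$ on $(0,\infty)$ let
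$$X_g=g(y)\,\partial_y-\frac1pg'(y)\,\partial_\ell.$$
One computes $[X_g,X_h]=X_{gh'-g'h}$. The flow $P_c$ is generated by $X_1$. Along the flow $E_r$ we have $\dot\ell=y^{p'-1}$ and $\dot y=-(p-1)y^{p'}$, so it is generated by $-(p-1)X_{y^{p'}}$.

The Lie algebra of these two fields contains $X_{y^\beta}$ for infinitely many exponents $\beta$. Indeed, the bracket with $X_1$ differentiates, which suffices if $p'\notin\N$. If $p'\in\N$, then $p'\geq3$, and we obtain $X_{y^2}$ and $X_{y^3}$. The relation $[X_{y^2},X_{y^j}]=(j-2)X_{y^{j+1}}$ then gives all higher powers.

By Rolle's theorem, a nontrivial combination of $2k$ distinct real powers has at most $2k-1$ positive zeros, counted with multiplicity. Hence such a combination $g$ can be found with arbitrary values of $g$ and $g'$ at any $k$ distinct positive points. Now let the two fields act simultaneously on $k$ points, that is, on the connected manifold
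$$\{0<y_1<\dots<y_k\}\times\R^k.$$
We have shown that their Lie algebra spans every tangent space. By the Rashevskii--Chow theorem \cite[Chapter~5]{AS}, any two points of the manifold are then joined by finitely many integral curves of the two fields, run forward or backward. We join $(y_j,0)_j$ to $(y_j,\log s_j)_j$.
\end{proof}

Elements of $\calG$ may involve negative resistances. These can be avoided at the cost of an approximation.

\begin{lemma}\label{lem:positive}
Every $G\in\calG$ is a locally uniform limit of maps $E_{r_k}P_{c_k}\cdots E_{r_1}P_{c_1}E_{r_0}$ with all $r_i>0$.
\end{lemma}
\begin{proof}
The set $\mathcal S$ of such limits is closed under composition and under locally uniform limits. It contains all $P_c$ and all $E_r$ with $r>0$, so it remains to show $E_{-r}\in\mathcal S$. For $\eta>0$ let $\Psi^\eta_t$ be the flow of $u'=\psi(F)$, $F'=-\eta\varphi(u)$. For $t>0$ it is the limit of the Euler approximations $(E_{t/k}P_{-\eta t/k})^k$, and so it lies in $\mathcal S$. By the third fact in Section~\ref{sec:half} the flow is periodic in $t$. Hence $\Psi^\eta_{-r}\in\mathcal S$, and $\Psi^\eta_{-r}\to E_{-r}$ as $\eta\to0$.
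\end{proof}

\subsection{Linear dependence of the eigenvectors}

We look for a chain and a continuous path of potentials $V^t$, $0\leq t\leq1$, such that
\begin{equation}\label{eq:signs}
D(V^0)\,D(V^1)<0,\qquad D(0)\neq0.
\end{equation}
The condition on the zero potential is needed only in Section~\ref{sec:sl}.

\begin{lemma}\label{lem:three}
Let $p\neq2$. Then \eqref{eq:signs} holds for a chain with exactly three massive vertices $1<n_0<n$ and a path in which only $V^t_1$ depends on $t$. Moreover, all pairs in $\{1,\dots,n_0\}$ and all pairs in $\{n_0,\dots,n\}$ are nonresonant.
\end{lemma}
\begin{proof}
We start from three vertices with unit masses, unit resistances and potential $(v,0,0)$, where $v>0$. Let $\mu_j(v)$ be the eigenvalues and $(1,b_j,c_j)$ the eigenvectors, $j=0,1,2$. By Lemma~\ref{lem:count} the sign of $c_j$ is $(-1)^j$. The equations at the two ends give
$$b_j=1+\psi(v-\mu_j)=c_j\,(1+\psi(-\mu_j)),$$
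so $b_j\neq0$ because $v\neq0$.

Since $\Theta$ decreases strictly in $v$, each $\mu_j(v)$ is strictly increasing. So is $v-\mu_j(v)$. Otherwise there would be $v<v'$ such that the angle of the $j$-th eigenvector after the first vertex is at least as large for $v'$ as for $v$. As $\mu_j(v')>\mu_j(v)$ and $c_j\neq0$, the final angle would be strictly larger, although both equal $\pi/2+j\pi$. Fix $v_0\neq v_1$ close to $1$. Then the six numbers $v_t-\mu_j(v_t)$, $t\in\{0,1\}$, are distinct, and so are the six numbers $\mu_j(v_t)$. They are the values of $F/\varphi(u)$ just after the first vertex and just before the last vertex, respectively.

By Lemma~\ref{lem:control} there are $G,G'\in\calG$ which rescale the first and the second six states by arbitrary positive factors $s_{tj}$ and $s'_{tj}$. Replace the transfer maps of the two edges by $E_1G$ and $G'E_1$. Then the $\mu_j(v_t)$ are still eigenvalues, now with eigenvectors $(1,s_{tj}b_j,s_{tj}s_{tj}'c_j)$. So we may prescribe the absolute values of all $b_j$ and $c_j$, separately for $t=0$ and $t=1$. The coefficient of $b_1$ in
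$$\det\begin{pmatrix}1&1&1\\b_0&b_1&b_2\\c_0&c_1&c_2\end{pmatrix}$$
is $c_2-c_0$, which can have either sign because $c_0,c_2>0$. Taking $|b_1|$ large, we make the determinant positive for $t=0$ and negative for $t=1$. The final angle is still strictly increasing in $\mu$, so the final flux changes sign at each $\mu_j(v_t)$.

Next we approximate $E_1G$ and $G'E_1$ as in Lemma~\ref{lem:positive}, that is, by paths of massless vertices. An arbitrarily small change of their potentials makes all pairs within each path nonresonant. To see this, proceed from left to right and note that if $u_i\neq0$, then
$$u_{i+1}=u_i+r_i\psi(F_{i-1}+V_i\varphi(u_i))$$
vanishes for only one value of $V_i$. For a sufficiently close approximation the sign changes of the flux persist. They give three eigenvalues for each $t\in\{0,1\}$, whose eigenvectors are close to the above ones at the massive vertices. By Lemma~\ref{lem:count} there are no others. With $V_1^t=(1-t)v_0+tv_1$ we get $D(V^0)D(V^1)<0$.

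For the zero potential each massless path acts as a single edge. The eigenvalues are $0=\mu_0<\mu_1<\mu_2$, and the first eigenvector is constant. For $j=1,2$ the difference $u_{n_0}-u_1$ has the sign of $F_1=-\mu_j<0$. The difference $u_n-u_{n_0}$ has the sign of $F_{n-1}=\mu_j\varphi(u_n)$, which is $(-1)^j$. Hence the three eigenvectors are independent, and $D(0)\neq0$.
\end{proof}

\begin{prop}\label{prop:signs}
Let $p\neq2$. Then \eqref{eq:signs} holds for a chain in which all masses are positive.
\end{prop}
\begin{proof}
We start from Lemma~\ref{lem:three} and make the vertices massive one at a time. Lemma~\ref{lem:count} applies at every stage, to all potentials in the compact set $\{V^t:0\leq t\leq1\}\cup\{0\}$. All limits below are uniform on this set.

Suppose that \eqref{eq:signs} holds with $k$ massive vertices, and give the mass $\delta>0$ to a further vertex $i_0$. As $\delta\to0$, the new function $\Theta$ converges locally uniformly to the old one. Both are strictly increasing. Hence $k$ of the new eigenvalues and their eigenvectors converge to the old ones, and the remaining eigenvalue tends to infinity in absolute value. Let $w$ be its eigenvector, rescaled such that $\max_i|w_i|=1$ and $w_1>0$. Its fluxes are bounded, so \eqref{eq:chain} shows that $w\to0$ at the $k$ old massive vertices.

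Suppose that also $w_{i_0}\to0$ along a sequence. Then a limit of $w$ is a nonzero vector which vanishes at all $k+1$ massive vertices and solves \eqref{eq:chain} with $\mu=0$ between them. This contradicts nonresonance. So $|w_{i_0}|$ is bounded below for small $\delta$, and by continuity the sign of $w_{i_0}$ does not depend on $t$.

If we place $w$ in the last column and $i_0$ in the last row, the determinant of the new eigenvectors is $w_{i_0}D(V)+o(1)$, where $D$ is the old determinant. Restoring the order and the normalization multiplies it by a nonzero factor which is continuous in $t$. Thus \eqref{eq:signs} persists for small $\delta$.
\end{proof}

\begin{thm}[Incompleteness on path graphs]\label{thm:graph}
For every $p\in(1,\infty)\setminus\{2\}$ there is a chain with positive masses and positive potential whose eigenvectors do not span $\R^n$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:signs} there is $t$ with $D(V^t)=0$. By Lemma~\ref{lem:count} the $n$ columns are, up to scaling, all the eigenvectors. Adding a multiple of $(m_i)$ to the potential makes it positive and does not change the eigenvectors.
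\end{proof}

\section{Incompleteness for Sturm--Liouville problems}\label{sec:sl}

We realize the chain of Proposition~\ref{prop:signs} by a medium of high contrast. Its lowest $n$ eigenfunctions will be close to those of the chain. To conclude, we also have to control all the other eigenfunctions, uniformly in their index.

\subsection{Constant coefficients}

The function $S$ of Section~\ref{sec:half} and its shift $C(x):=S(x+1/2)$ have the Fourier series
$$S(x)=\sum_{l\geq1}\alpha_l\sin(l\pi x),\qquad C(x)=\sum_{l\geq1}\beta_l\cos(l\pi x),\qquad\beta_l=\alpha_l\sin(l\pi/2).$$
Here $\alpha_1>0$, the even coefficients vanish, and $\alpha_l=O(l^{-2})$ by concavity. By a \emph{character} we mean a completely multiplicative function $\chi:\N\to\mathbb C$ with $\chi(1)=1$ and $|\chi|\leq1$. Consider the condition
\begin{equation}\label{eq:R}\tag{R}
\sum_l\alpha_l\chi(l)\neq0\quad\text{for all characters }\chi.
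\end{equation}
Since $l\mapsto\sin(l\pi/2)$ is a character with values $\pm1$ at odd integers, we may replace $\alpha$ by $\beta$ in \eqref{eq:R}. The first part of the next lemma belongs to the theory of dilation systems in \cite{HW,HLS}.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item Condition \eqref{eq:R} holds if and only if $(S(kx))_{k\geq1}$ is a Riesz basis of $L^2(0,1)$. In this case $(C(kx))_{k\geq0}$ is a Riesz basis, too.
\item If \eqref{eq:R} fails, then the eigenfunctions $(C(kx))_{k\geq0}$ of \eqref{eq:SL} with $L=1$, $a=1$, $Q=0$ are not complete in $W^{1,p}(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1.: Let $M_l$ be the isometry $\sin(k\pi x)\mapsto\sin(kl\pi x)$. The operator $M=\sum_l\alpha_lM_l$ maps $\sin(k\pi x)$ to $S(kx)$. The characters are the multiplicative functionals of the Banach algebra $\ell^1(\N)$ with Dirichlet convolution. By Gelfand's theorem, \eqref{eq:R} thus implies that $\alpha$ has an inverse in this algebra, and so $M$ is invertible. The same argument applies to $\beta$ and the cosines with $k\geq1$, while $C(0)=1$.

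Conversely, let $M$ be invertible. Suppose that a character $\chi$ has modulus less than $1$ at all primes and vanishes at all but finitely many. Then $\sum_k\chi(k)\sin(k\pi x)$ is an eigenvector of the transpose of $M$, with eigenvalue $\sum_l\alpha_l\chi(l)$. So this sum has modulus at least $\norm{M^{-1}}^{-1}$. Every character is a pointwise limit of such characters, which gives \eqref{eq:R}.

Ad 2.: Let $\sum_l\beta_l\chi(l)=0$. Let $\chi_N$ be the character which agrees with $\chi$ at the primes up to $N$ and vanishes at the other primes. The functions $s\mapsto\sum_l\beta_l\chi_N(l)l^{-s}$ converge locally uniformly in $\operatorname{Re}s>-1$. Their limit vanishes at $0$, but not identically. By Hurwitz's theorem one of them has a zero $s$ in this half-plane. Put $\xi(l)=\chi_N(l)l^{-s}$. The sum $\sum_l|\xi(l)|/l$ is a finite product of convergent geometric series. Hence $g(x)=\sum_l\xi(l)l^{-1}\sin(l\pi x)$ is a nonzero continuous function. For $k\geq1$,
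$$\int_0^1g(x)\frac{\mathrm d}{\mathrm dx}C(kx)\dd x=-\frac\pi2\,\xi(k)\sum_l\beta_l\xi(l)=0.$$
So the functional $u\mapsto\int_0^1gu'\dd x$ is nonzero and annihilates all the eigenfunctions.
\end{proof}

We also need a stability estimate of Paley--Wiener type.

\begin{lemma}\label{lem:pw}
For real sequences $\delta=(\delta_k)$ and $\theta=(\theta_k)$ with $|\delta_k|\leq1/4$ let
$$U_{\delta,\theta}:\ell^2\to L^2(0,1),\qquad c\mapsto\sum_{k\geq1}c_k\,S((k+\delta_k)x+\theta_k).$$
These operators are uniformly bounded. If $\theta_*$ is constant, then $\norm{U_{\delta,\theta}-U_{0,\theta_*}}\to0$ as $\eta:=\sup_k|\delta_k|+\sup_k|\theta_k-\theta_*|\to0$.
\end{lemma}
\begin{proof}
The function $S$ is an absolutely convergent sum of exponentials $e^{i\pi lx}$ with $l\in\Z\setminus\{0\}$. By dominated convergence it suffices to prove both claims for each exponential, the first with a bound independent of $l$. The frequencies $\pi l(k+\delta_k)$ have mutual distances at least $\pi/2$. Exponentials with such frequencies satisfy Bessel's inequality on $(0,1)$ with an absolute constant (Ingham's upper estimate, cf. \cite{young}). This is the first claim. For the second, expand $e^{i\pi l(\delta_kx+\theta_k-\theta_*)}-1$ in powers of $x$ and apply Bessel's inequality to each term. This bounds the difference by a constant times $e^{\pi|l|\eta}-1$.
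\end{proof}

\subsection{Eigenfunctions in a medium of high contrast}

Let $p\neq2$ and fix the chain and the path $V^t$ of Proposition~\ref{prop:signs}. Put $L=2n-1$ and divide $(0,L)$ into the unit intervals $I_i=(2i-2,2i-1)$, $1\leq i\leq n$, and $I_i'=(2i-1,2i)$, $1\leq i<n$. For $\eps>0$ we consider \eqref{eq:SL} with
\begin{equation}\label{eq:coeff}
a=m_i,\quad Q=\eps V^t_i\quad\text{on }I_i,\qquad\qquad a=\eps r_i^{1-p},\quad Q=0\quad\text{on }I_i'.
\end{equation}
Let $h=\eps^{1/p}$. We take the eigenfunction for $\lambda_N$ with $u(0)=1$, multiply it by $h$ on all the intervals $I_i'$, and call the result $w_N$. This multiplication is an isomorphism of $L^2(0,L)$ and does not affect completeness. Below, $o(1)$ refers to $\eps\to0$ and is uniform in $t\in[0,1]$ and $k\geq1$.

\begin{lemma}[Low modes]\label{lem:low}
Let $u^0(t),\dots,u^{n-1}(t)$ be the eigenvectors of the chain with potential $V^t$. Then for $0\leq j<n$
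$$w_j=\sum_{i=1}^nu_i^j(t)\one_{I_i}+o(1)\quad\text{in }L^2(0,L).$$
\end{lemma}
\begin{proof}
With $\lambda=\eps\mu$ and $F=\eps\Phi$ the system \eqref{eq:system} becomes
\begin{align*}
u'&=\psi(\eps\Phi/m_i),&\Phi'&=(V_i^t-\mu m_i)\varphi(u)&&\text{on }I_i,\\
u'&=r_i\psi(\Phi),&\Phi'&=-\eps\mu r_i^{1-p}\varphi(u)&&\text{on }I_i'.
\end{align*}
The maps across these intervals converge to $P_{V_i^t-\mu m_i}$ and $E_{r_i}$, together with their action on angles. So the final angle converges to the function $\Theta(\mu)$ of the chain, which crosses $\pi/2+j\pi$ at the $j$-th eigenvalue. Hence $\lambda_j/\eps$ converges to this eigenvalue. The eigenfunction converges uniformly to $u_i^j(t)$ on $I_i$ and stays bounded on $I_i'$.
\end{proof}

Every integer $N\geq n$ has a unique representation $N=kL+j$ with $k\geq1$ and $|j|<n$. Let $0=\mu_0<\dots<\mu_{n-1}$ and $b^0,\dots,b^{n-1}$ be the eigenvalues and eigenvectors of the chain with \emph{zero} potential. For $|j|<n$ define
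$$\nu_j=\operatorname{sgn}(j)\Big(\frac{\mu_{|j|}}\kappa\Big)^{1/p},\qquad b^j=b^{|j|},\qquad d_i^j=\frac{b^j_{i+1}-b^j_i}{\nu_jS'(0)}\ \ (j\neq0),\qquad d_i^0=0.$$

\begin{lemma}[High modes]\label{lem:high}
The $L$ vectors $(b^j,d^j)\in\R^n\times\R^{n-1}$, $|j|<n$, are linearly independent. On each of the $L$ intervals, with local variable $x\in(0,1)$, we have
$$w_{kL+j}(x)=A\,S(\omega_*x+\theta),\qquad\omega_*=k+o(1),$$
where the constants $A$ and $\theta$ can be chosen as follows:
\begin{enumerate}
\item on $I_i$, $A=b_i^j+o(1)$, and $\theta=1/2+o(1)$ if $b_i^j\neq0$;
\item on $I_i'$, $A=(-1)^kd_i^j+o(1)$, and $\theta=o(1)$ if $d_i^j\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $b^0,\dots,b^{n-1}$ are independent because $D(0)\neq0$. As $b^0$ is constant, $d^1,\dots,d^{n-1}$ are independent as well. The first claim follows from $b^{-j}=b^j$ and $d^{-j}=-d^j$.

Let $\nu$ range in a bounded interval, and put $\omega=k+h\nu$ and $\lambda=\kappa\omega^p$. With $F=h\omega^{p-1}\Phi$ and the variable $\tau=\omega x/h$, the system \eqref{eq:system} becomes
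\begin{equation}\label{eq:fast}
\begin{aligned}
\partial_\tau u&=h^{p'}\psi(\Phi/m_i),&\qquad\partial_\tau\Phi&=(\eps V_i^t\omega^{-p}-\kappa m_i)\varphi(u)&&\text{on }I_i,\\
\partial_\tau u&=r_i\psi(\Phi),&\partial_\tau\Phi&=-\eps\kappa r_i^{1-p}\varphi(u)&&\text{on }I'_i.
\end{aligned}
\end{equation}
On each interval the solutions have the form $A\,S(\omega_*x+\theta)$. Here $\omega_*=\omega$ on $I_i'$, and
$$\omega_*=\Big(\omega^p-\frac{\eps V^t_i}{\kappa m_i}\Big)^{1/p}=\omega+O(\eps)\quad\text{on }I_i.$$

We cross an interval in two steps, using its constant coefficients on the whole line. Over the length $k/\omega_*$ the state is multiplied by $(-1)^k$, and the angle grows by $k\pi$. The remaining length $1-k/\omega_*$ may have either sign. In the variable $\tau$ it equals
$$\frac{\omega}{\omega_*}\cdot\frac{\omega_*-k}h=\nu+o(1),$$
since $\eps/h\to0$. By \eqref{eq:fast}, the second step converges to $P_{-\kappa\nu m_i}$ on $I_i$ and to $E_{\nu r_i}$ on $I_i'$, uniformly in $k$ and $t$. Therefore the final angle of $(u,\Phi)$ is $kL\pi+\Theta_\infty(\nu)+o(1)$, where $\Theta_\infty$ is the final angle of the recursion
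\begin{equation}\label{eq:limit}
\Phi_i=\Phi_{i-1}-\kappa\nu m_i\varphi(u_i),\qquad u_{i+1}=u_i+\nu r_i\psi(\Phi_i),\qquad(u_1,\Phi_0)=(1,0).
\end{equation}

For $\nu>0$, the substitution $F_i=\varphi(\nu)\Phi_i$ turns \eqref{eq:limit} into \eqref{eq:chain} with zero potential and $\mu=\kappa\nu^p$. The reflection $\Phi\mapsto-\Phi$ shows that $\Theta_\infty(-\nu)=\pi-\Theta_\infty(\nu)$. Consequently $\Theta_\infty-\pi/2-j\pi$ changes sign at $\nu_j$ for every $|j|<n$, including $j=0$. By the second fact in Section~\ref{sec:half},
$$\lambda_{kL+j}=\kappa\big(k+h(\nu_j+o(1))\big)^p.$$

For $\nu=\nu_j$ the solution of \eqref{eq:limit} satisfies $u_i=b_i^j$ and $r_i\psi(\Phi_i)=S'(0)d_i^j$. The interval $I_i$ is preceded by an even number of intervals, and $I_i'$ by an odd number. So for $w=w_{kL+j}$ the pair $(w,w'/\omega_*)$ equals
$$(b_i^j,0)+o(1)\quad\text{at the left end of }I_i,\qquad\big(0,(-1)^kS'(0)d^j_i\big)+o(1)\quad\text{at the left end of }I_i'.$$
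This pair is $A\,(S(\theta),S'(\theta))$, and the claims follow from the third fact in Section~\ref{sec:half}.
\end{proof}

\subsection{Failure of the completeness theorem}

\begin{thm}[Completeness holds only for $p=2$]\label{thm:sl}
Let $1<p<\infty$. The eigenfunctions of \eqref{eq:SL} are complete in $W^{1,p}(0,L)$ for all $L>0$ and all step functions $a>0$ and $Q$ if and only if $p=2$.

If $p\neq2$ and \eqref{eq:R} holds, in particular if $p\geq12/11$ and $p\neq2$, the coefficients can be chosen such that the eigenfunctions are not even complete in $L^2(0,L)$.
\end{thm}
\begin{proof}
For $p=2$, completeness in $W^{1,2}$ is the classical spectral theorem. Let $p\neq2$. If \eqref{eq:R} fails, the second part of Lemma~\ref{lem:R} gives the claim. For $p\geq12/11$ the functions $S(kx)$ form a Riesz basis of $L^2(0,1)$ by \cite{BBCDG,BE,BL}, so \eqref{eq:R} holds by the first part. Since $W^{1,p}$ is continuously and densely embedded in $L^2$, it remains to prove incompleteness in $L^2$ under the assumption \eqref{eq:R}.

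We use the coefficients \eqref{eq:coeff}. Define
$$T_{\eps,t}:\R^n\oplus\ell^2\to L^2(0,L),\qquad(y,c)\mapsto\sum_{i=1}^ny_i\one_{I_i}+\sum_{N\geq n}c_Nw_N.$$
Let $T_0$ be defined in the same way, with $w_{kL+j}$ replaced by the function which equals $b_i^jC(kx)$ on $I_i$ and $(-1)^kd_i^jS(kx)$ on $I_i'$. By Lemma~\ref{lem:R}, the functions $C(kx)$, $k\geq0$, on the intervals $I_i$ and $S(kx)$, $k\geq1$, on the intervals $I_i'$ together form a Riesz basis of $L^2(0,L)$. For each $k\geq1$, the operator $T_0$ recombines the $L$ basis functions with index $k$ by an invertible matrix which depends only on the parity of $k$. Hence $T_0$ is an isomorphism.

We apply Lemma~\ref{lem:pw} and Lemma~\ref{lem:high} for each of the finitely many $j$ and on each interval. If the limiting amplitude is zero, we use the uniform bound. Otherwise we use the convergence statement. This shows that $T_{\eps,t}$ is bounded and that
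$$\sup_t\norm{T_{\eps,t}-T_0}\to0\quad\text{as }\eps\to0.$$
So for small $\eps$ the operators $T_{\eps,t}$ are invertible, with uniformly bounded inverses which converge to $T_0^{-1}$. Each $w_N$ depends continuously on $t$. Therefore $T_{\eps,t}$ is strongly continuous in $t$, and so is its inverse.

Let $\Pi$ be the projection onto $\R^n$. The map $\Pi T_{\eps,t}^{-1}:L^2(0,L)\to\R^n$ is surjective and annihilates all $w_N$ with $N\geq n$. For the remaining eigenfunctions consider
$$\Delta_\eps(t)=\det\big(\Pi T_{\eps,t}^{-1}w_0,\dots,\Pi T_{\eps,t}^{-1}w_{n-1}\big).$$
This function is continuous in $t$, and $\Delta_\eps(t)=D(V^t)+o(1)$ by Lemma~\ref{lem:low}. By \eqref{eq:signs} it has a zero $t$ when $\eps$ is small. For this $t$ there is a nonzero linear form on $\R^n$ which annihilates the $n$ columns. Its composition with $\Pi T_{\eps,t}^{-1}$ is a nonzero continuous functional on $L^2(0,L)$ which vanishes on every $w_N$.
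\end{proof}

\begin{rem}
Adding a multiple of $a$ to $Q$ does not change the eigenfunctions. So $Q$ may be taken positive, and then the energy $\int_0^La|u'|^p+Q|u|^p\dd x$ is the $p$-th power of a norm on $W^{1,p}(0,L)$. The coefficients depend on $p$, and the proof gives no bound on the number of their jumps. It does not decide whether there are examples with smooth coefficients for every $p\neq2$.
\end{rem}

\end{document}
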